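\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{On the divisibility of traces of singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The purpose of this note is to derive Edixhoven's congruence for traces
of singular moduli (\cite[Thm.~2]{Edixhoven}) from a count of
sublattices and the logarithmic derivative of an integral power series.
The congruence extends one of Ahlgren and Ono~\cite{AO}, in response to
\cite[Problem~7.30]{Ono}. Edixhoven's proof uses Serre--Tate
deformation theory. The other proofs that we know, by
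Jenkins~\cite{Jenkins} for $f=j-744$ and by Guerzhoy~\cite{Guerzhoy2}
for its Hecke images (see also~\cite{Ahlgren}, and~\cite{Guerzhoy3}
for a recent account), rest on Zagier's theorems~\cite{Zagier} that
identify the traces with coefficients of modular forms of half-integral
weight. We use neither theory, only basic properties of~$j$ and the
integrality of class polynomials. All primes, including $2$ and~$3$,
and all discriminants are treated at once.

The ingredients are not new. The action of Hecke operators on CM points
is classical, the multiplicative Hecke operators used below appear
in~\cite{Guerzhoy1}, and product exponents are related to values
of~$j$ on divisors in~\cite{BKO}. The closest work is that of Jeon,
Kang and Kim~\cite[\S4.1]{JKK}, who obtain an analogue
of~(\ref{eq:main}) below for twisted traces from Borcherds lifts of
forms of weight~$1/2$; the effect of the multiplicative operators on
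divisors is studied in~\cite{JKKM}. Our observation is that the
congruence needs no information about the product exponents except
that they are integers, which is automatic.

\begin{defi}\label{defi}
Let $d>0$ be congruent to $0$ or $3$ modulo~$4$, and write
$O_d\subset\CC$ for the order of discriminant~$-d$. The \emph{trace} of
a polynomial $f\in\ZZ[j]$ is
$$
t_f(d):=\sum_{\End(E)\supset O_d}\frac{2f(j(E))}{\#\Aut(E)},
$$
with $E$ running through the complex elliptic curves up to isomorphism.
Let $\alpha(d)\in\{1,2,3\}$ be half the number of roots of unity
in~$\QQ(\sqrt{-d})$.
\end{defi}

\begin{thm}[Edixhoven]\label{thm}
Let $d$ and $f$ be as in Definition~\ref{defi}. Suppose that the prime
$p$ splits in $\QQ(\sqrt{-d})$ and does not divide~$d$. Then
$\alpha(d)t_f(p^{2n}d)\in p^n\ZZ$ for every $n\geq1$.
\end{thm}

The hypotheses on $p$ enter only through the next proposition. Recall
that $O_{p^{2n}d}=\ZZ+p^nO_d$, and that $\End(\CC/L)$ contains a given
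order precisely when the lattice $L$ is stable under that order.

\begin{prop}\label{prop}
Let $d$, $p$ and $n$ be as in Theorem~\ref{thm}. For a lattice
$L\subset\CC$ and $m\geq0$, let $r_m(L)$ be the number of $O_d$-stable
sublattices of index $p^m$ in~$L$. Then $r_n(L)-r_{n-1}(L)$ equals $1$
if $L$ is stable under~$O_{p^{2n}d}$, and $0$ otherwise.
\end{prop}

\begin{proof}
If $M\subset L$ is $O_d$-stable of index dividing~$p^n$, then
$p^nO_dL\subset O_dM\subset L$. So both numbers are zero unless $L$ is
stable under~$O_{p^{2n}d}$, which we now assume. Then $L[1/p]$ is
$O_d$-stable, so we may count the sublattices after replacing $L$ by
$L_p:=\ZZ_p\otimes L$.

By the hypotheses on~$p$, we have
$\ZZ_p\otimes O_d\cong\ZZ_p\times\ZZ_p$. Identify $\QQ_p\otimes L$
with~$\QQ_p^2$, on which this ring acts coordinatewise, and scale the
coordinates so that $L_p$ meets each axis in~$\ZZ_p$. The stable
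sublattices of $L_p$ are then the $p^u\ZZ_p\times p^v\ZZ_p$ with
$u,v\geq0$. Their indices are $p^{k+u+v}$, where $p^k=[L_p:\ZZ_p^2]$.
Hence $r_m(L)=m-k+1$ for $m\geq k-1$, and it suffices to show that
$k\leq n$. If $(x,y)\in L_p$, then $(p^nx,0)\in L_p$ by our assumption,
so $x\in p^{-n}\ZZ_p$. If moreover $x\in\ZZ_p$, then $(0,y)\in L_p$, so
$y\in\ZZ_p$. Thus the first coordinate embeds $L_p/\ZZ_p^2$
in~$p^{-n}\ZZ_p/\ZZ_p$, and $k\leq n$.
\end{proof}

We turn to the proof of Theorem~\ref{thm}. For $\tau$ in the upper half
plane~$\HH$, put $L_\tau:=\ZZ\tau+\ZZ$ and $q:=e^{2\pi i\tau}$. We take
the following classical facts from \cite[\S\S10,\,11,\,13]{Cox}. The
expansion of $j$ lies in $q^{-1}+\ZZ[[q]]$, and $j-j(\tau)$ vanishes at
$\tau$ to order $\#\Aut(\CC/L_\tau)/2$. Every
$\mathrm{SL}_2(\ZZ)$-invariant holomorphic function on $\HH$ that is
meromorphic at infinity is a polynomial in~$j$. For each imaginary
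quadratic order~$A$, the class polynomial $\prod_{\End(E)=A}(X-j(E))$
lies in~$\ZZ[X]$.

Write $\alpha:=\alpha(d)$, and for $m\geq0$ define
$$
F_m(\tau):=\prod_{\End(E)\supset O_{p^{2m}d}}
\bigl(j(\tau)-j(E)\bigr)^{2\alpha/\#\Aut(E)},
\qquad
P_m(\tau):=\prod_{s=0}^{m}\ \prod_{a=0}^{p^{m-s}-1}
F_0\Bigl(\frac{p^s\tau+a}{p^{m-s}}\Bigr).
$$
The exponents are integers, since $\Aut(E)=\End(E)^*$ is a group of
roots of unity in~$\QQ(\sqrt{-d})$. So $F_m$ is a product of class
polynomials in~$j$, and hence a monic element of~$\ZZ[j]$. Its order of
vanishing at $\tau$ is $\alpha$ if $L_\tau$ is stable
under~$O_{p^{2m}d}$, and $0$ otherwise. The factors of $P_m$ are the
values of $F_0$ on the lattices $\ZZ(p^s\tau+a)+\ZZ p^{m-s}$, which are
exactly the sublattices of index $p^m$ in~$L_\tau$. Therefore $P_m$ is
$\mathrm{SL}_2(\ZZ)$-invariant, hence a polynomial in~$j$, and it
vanishes at $\tau$ to order~$\alpha\, r_m(L_\tau)$. By
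Proposition~\ref{prop}, the polynomials $F_nP_{n-1}$ and $P_n$ have the
same zeros with the same multiplicities, so their quotient is constant.
With $\delta F:=(q\,dF/dq)/F$, this says that
$\delta F_n=\delta P_n-\delta P_{n-1}$.

Let $\delta F_0=\sum_{k\geq0}b(k)q^k$ for $\mathrm{Im}\,\tau$ large.
Summing over $a$ keeps only the terms with $p^{m-s}\mid k$, and gives
$\delta P_m=\sum_{s=0}^m p^s\sum_{k\geq0}b(p^{m-s}k)q^{p^sk}$.
Consequently
\begin{equation}\label{eq:main}
\delta F_n=p^n\sum_{k\geq0}b(k)q^{p^nk}
+\sum_{s=0}^{n-1}p^s\sum_{k\geq0}
\bigl(b(p^{n-s}k)-b(p^{n-s-1}k)\bigr)q^{p^sk}.
\end{equation}
As $F_0$ lies in $q^{-h}(1+q\ZZ[[q]])$ for some integer~$h$, we can
write it formally as $q^{-h}\prod_{e\geq1}(1-q^e)^{c(e)}$, choosing the
integers $c(e)$ one after the other. Then $b(0)=-h$, and
$b(k)=-\sum_{e\mid k}e\,c(e)$ for $k\geq1$. A divisor of $p^rk$ that
does not divide $p^{r-1}k$ is a multiple of~$p^r$, so we obtain the
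familiar Gauss congruences
$$
b(p^rk)\equiv b(p^{r-1}k)\pmod{p^r}\qquad(r\geq1,\ k\geq0).
$$
Every term of~(\ref{eq:main}) is therefore divisible by~$p^n$, that is,
$\delta F_n\in p^n\ZZ[[q]]$.

On the other hand, the definition of $F_n$ and the geometric series give
$$
\frac{\delta F_n}{\delta j}
=\sum_{\End(E)\supset O_{p^{2n}d}}
\frac{2\alpha}{\#\Aut(E)}\cdot\frac{j}{j-j(E)}
=\sum_{k\geq0}\alpha\,t_{j^k}(p^{2n}d)\,j^{-k}.
$$
Here $\delta j=-1+\cdots$ is a unit of~$\ZZ[[q]]$, and
$\ZZ[[q]]=\ZZ[[j^{-1}]]$ because $j^{-1}\in q+q^2\ZZ[[q]]$. Hence
$\alpha\,t_{j^k}(p^{2n}d)\in p^n\ZZ$ for all $k\geq0$. Since $t_f$ is
linear in~$f$, Theorem~\ref{thm} follows.\qed

\begin{thebibliography}{99}

\bibitem{Ahlgren} S.~Ahlgren.
\emph{Hecke relations for traces of singular moduli.}
Bull. London Math. Soc. 44 (2012).

\bibitem{AO} S.~Ahlgren and K.~Ono.
\emph{Arithmetic of singular moduli and class polynomials.}
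Compos. Math. 141 (2005), 293--312.

\bibitem{BKO} J.~H. Bruinier, W.~Kohnen and K.~Ono.
\emph{The arithmetic of the values of modular functions and the
divisors of modular forms.}
Compos. Math. 140 (2004), 552--566.

\bibitem{Cox} D.~A. Cox.
\emph{Primes of the form $x^2+ny^2$.} Wiley, New York, 1989.

\bibitem{Edixhoven} B.~Edixhoven.
\emph{On the $p$-adic geometry of traces of singular moduli.}
Int. J. Number Theory 1 (2005); arXiv:math/0502213.

\bibitem{Guerzhoy1} P.~Guerzhoy.
\emph{On the Hecke equivariance of the Borcherds isomorphism.}
Bull. London Math. Soc. 38 (2006).

\bibitem{Guerzhoy2} P.~Guerzhoy.
\emph{Some congruences for traces of singular moduli.}
J. Number Theory 122 (2007); arXiv:math/0506559.

\bibitem{Guerzhoy3} P.~Guerzhoy.
\emph{Congruences for traces of singular moduli and Hurwitz--Kronecker
class numbers.} arXiv:2602.19544.

\bibitem{Jenkins} P.~Jenkins.
\emph{$p$-adic properties for traces of singular moduli.}
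Int. J. Number Theory 1 (2005).

\bibitem{JKK} D.~Jeon, S.-Y. Kang and C.~H. Kim.
\emph{Hecke equivariance of generalized Borcherds products of type
$O(2,1)$.} arXiv:2208.03924.

\bibitem{JKKM} D.~Jeon, S.-Y. Kang, C.~H. Kim and T.~Matsusaka.
\emph{Hecke equivariance of the divisor map.} arXiv:2505.01702.

\bibitem{Ono} K.~Ono.
\emph{The web of modularity.}
CBMS Regional Conference Series in Mathematics 102, Amer. Math. Soc.,
2004.

\bibitem{Zagier} D.~Zagier.
\emph{Traces of singular moduli.}
In: Motives, polylogarithms and Hodge theory, Part~I, International
Press, 2002, 211--244.

\end{thebibliography}

\end{document}
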